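\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\rp}{\mathbb{R}\mathrm P}
\newcommand{\cp}{\mathbb{C}\mathrm P}
\newcommand{\hp}{\mathbb{H}\mathrm P}
\newcommand{\HH}{\mathrm H}
\newcommand{\Om}{\widetilde\Omega}

\title{The gravitational D3-brane charge\\ and the cube of the $H$-flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torsion-corrected D3-brane tadpole of type IIB string theory, $H^2+HG_3+G_3^2+P$, contains a gravitational class $P$ which Bouwknegt, Evslin, Jur\v co, Mathai and Sati left undetermined. We determine it on every closed spin 10-manifold. The class given by M-theory has a unique local extension, which is dual to the Kervaire form on torsion. Modulo 2 it obeys the closed formula $\int Py=\int(y\,sq^2y+w_6y)$. We prove that $H^3=HP$ for every $H$. The cubic consistency condition of those authors is therefore an identity, and the tadpole can always be canceled by a D3-brane with no Freed--Witten anomaly. This settles their undecided example $\rp^3\times\rp^7$. The class $P$ vanishes for internal manifolds of dimension at most 7. In dimension 8 it can always be canceled by discrete flux, and it is nonzero on a supersymmetric quotient of the sextic fourfold. In dimension 9 it can make a D3-brane unavoidable.
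\end{abstract}

\section{Introduction}

\subsection{What is the gravitational D3-brane charge?}

Consider type IIB string theory on a closed spin 10-manifold $X$, with trivial duality bundle and with NS and RR fluxes $H,G_3\in\HH^3(X)$. Supergravity requires the D3-branes to wrap a cycle dual to $H\wedge G_3$. In integral cohomology this condition is corrected, and the required charge becomes
\begin{equation}
Q=H\cup H+H\cup G_3+G_3\cup G_3+P\ \in\HH^6(X), \label{Q}
\end{equation}
where $P$ does not depend on the fluxes. The equation $Q=0$ for backgrounds without branes was proposed by Diaconescu, Moore and Witten \cite{DMW}. Diaconescu, Freed and Moore \cite{DFM} derived it from M-theory on a 2-torus, where $P$ is given implicitly by an $E_8$ mod 2 index.

Bouwknegt, Evslin, Jur\v co, Mathai and Sati \cite{BEJMS} argued that (\ref{Q}) holds on compact spacetimes with torsion fundamental group, whether or not they have such a dual. They observed that the D3-brane has Freed--Witten anomalies of its own, and concluded that a background is consistent only if
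\begin{equation}
H^3+H\cup P=0,\qquad G_3^3+G_3\cup P=0. \label{cond}
\end{equation}
They were unable to compute $P$. In particular they could not decide whether their main example, $\rp^3\times\rp^7$ with a torsion $H$ of nonzero cube, satisfies (\ref{cond}). More recently Yonekura \cite{Yon} defined a background D3 charge for general duality bundles, in terms of the anomaly of a probe D3-brane. He emphasized that the definition involves the spin structure, and that evaluating it requires a knowledge of that anomaly. We know of no earlier cohomological formula for $P$, and of no result that says when (\ref{cond}) holds.

To speak of $P$ on an arbitrary $X$ we need one physical assumption. A charge $R\in\HH^6(X)$ couples to a flat RR potential $y\in\HH^4(X;\Q/\Z)$ through the phase $\exp(2\pi i\int R\cup y)$. A topological phase that comes from a local term in the action is a bordism invariant \cite{FH}. We therefore call a rule
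\[
(X,H,G_3)\longmapsto R\in\HH^6(X)
\]
a \emph{local charge} if $\int_XR\cup y\in\Q/\Z$ is additive under disjoint union and depends only on the spin bordism class of $(X,H,G_3,y)$. Polynomials in the fluxes and in characteristic classes are local. The assumption is that the D3 charge is local. With this definition, the claims below are theorems of topology, and we will prove them as such.

A spin 10-manifold carries the Kervaire quadratic form $q:\HH^5(X)\to\Z_2$ of Brown and Peterson \cite{BP,Brown}. It is linear on torsion classes. Regarding $\Z_2$ as a subgroup of $\Q/\Z$ and writing $\beta$ for the Bockstein, we may therefore \emph{define} a class $P\in\HH^6(X)$, with $2P=0$, by
\begin{equation}
\int_XP\cup y=q(\beta y)\qquad\text{for all }y\in\HH^4(X;\Q/\Z). \label{defP}
\end{equation}
From now on $P$ denotes this class. The idea that a quadratic refinement restricted to torsion acts as a background charge is due to Witten \cite{Wit}; see also \cite{MW,HS,BM}. Our first result is that there is no other candidate.

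\begin{claim}
In the absence of flux the only local charges are $0$ and $P$. On spacetimes $S^1\times W$ the class given by the $E_8$ index equals $P$, and for some $W$ it is nonzero. Hence $P$ is the unique local extension of the M-theory class.
\end{claim}

The definition (\ref{defP}) is still implicit. The next result makes it computable. We write $sq^k$ for the mod 2 Steenrod squares and $\lambda=p_1/2$.

\begin{claim}
For every closed spin 10-manifold and every $y\in\HH^4(X;\Z_2)$,
\begin{equation}
\int_XP\cup y=\int_X\big(y\cup sq^2y+w_6\cup y\big). \label{mod2}
\end{equation}
This determines $P$ if $\HH^6(X)$ has no element of order 4. In general, shifting the spin structure by $\alpha\in\HH^1(X;\Z_2)$ shifts $P$ by $\lambda\cup\beta\alpha$, and this shift can be nonzero.
\end{claim}

Thus $P$ modulo 2 is a homotopy invariant, while $P$ itself is not determined even by the smooth manifold. If $y$ has an integral lift, the left side of (\ref{mod2}) vanishes and we recover a relation of Landweber and Stong \cite{LS}. For framed manifolds, formulae for the Kervaire form of a Steenrod square go back, to our knowledge, to \cite{CJM}.

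\subsection{The cube of $H$ and the cancellation of the tadpole}

Our main result is that the condition (\ref{cond}) never fails. Recall that a D3-brane on an oriented 4-manifold $\Sigma$ is free of the Freed--Witten anomaly \cite{FW} and of its S-dual when
\begin{equation}
H|_\Sigma=G_3|_\Sigma=0. \label{FW}
\end{equation}
There is no $W_3$ term here, since $X$ is spin and every oriented 4-manifold is spin$^c$.

\begin{claim}
On every closed spin 10-manifold, with any fundamental group,
\begin{equation}
H\cup H\cup H=H\cup P\qquad\text{for all }H\in\HH^3(X). \label{cube}
\end{equation}
For all $H$ and $G_3$, the class $Q$ is dual to an embedded oriented 4-manifold satisfying (\ref{FW}). No other local charge with real image $H\cup G_3$ has this property.
\end{claim}

The last statement derives all four terms of (\ref{Q}) without using M-theory. It is therefore a second, independent identification of $P$. The cubic identity also decides the example of \cite{BEJMS}, together with its lens space analogues.

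\begin{claim}
Let $X=S^3/\Z_m\times S^7/\Z_n$ be a product of lens spaces with any spin structure, and let $h$ generate the torsion of $\HH^3(X)$. Then $P=h^2$. This is nonzero exactly when $m$ and $n$ are even and contain the same power of 2. In particular, on $\rp^3\times\rp^7$ the background with $H=h$ needs no D3-brane, and the background without flux needs one.
\end{claim}

Finally we find the number of internal dimensions at which $P$ begins to matter.

\begin{claim}
Let $X=S^{10-k}\times M$, where $M$ is a closed spin manifold of dimension $k\le9$. Then $P$ is pulled back from a class $P_M\in\HH^6(M)$ whose reduction modulo 2 is $w_6(M)$.
\begin{enumerate}
\item[(a)] If $k\le7$ then $P_M=0$.
\item[(b)] If $k=8$ then $P_M=H^2$ for some torsion flux $H$. There is a Ricci-flat $M$ with a parallel spinor and $P_M\ne0$.
\item[(c)] For $k=9$ there is an $M$ for which $Q\neq0$ for all fluxes and all spin structures.
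\end{enumerate}
\end{claim}

In Sec.~2 we classify the local charges without flux. In Sec.~3 we prove (\ref{cube}) and (\ref{mod2}), and in Sec.~4 we compare with M-theory. The D3-brane insertions and the lens spaces are treated in Sec.~5, and Claim 5 in Sec.~6. The appendix collects the topology of the examples, and does not depend on the rest of the paper.

\section{Warm up: The D3 Charge Without Flux}

In this section we compute one bordism group. It will give both the uniqueness of $P$ and its dependence on the spin structure.

\subsection{Conventions}

Cohomology is integral unless coefficients are shown, and we often omit the cup. Integral classes are reduced modulo 2 when they occur in a mod 2 expression. Since $\Z_2\subset\Q/\Z$, the symbol $\beta$ also denotes the integral Bockstein of a mod 2 class.

By Poincar\'e duality, a class $R\in\HH^j(X)$ is determined by the numbers $\int Ry$ with $y\in\HH^{10-j}(X;\Q/\Z)$. Every homomorphism $\varphi$ from the torsion of $\HH^{11-j}(X)$ to $\Q/\Z$ has the form $\varphi(\beta y)=\int Ry$ for a unique torsion class $R$. For a mod 2 class $w$ and an integral 3-class $H$ we have
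\begin{equation}
\int\beta w\cup y=\int w\cup\beta y,\qquad H^2=Sq^3H=\beta\,sq^2H. \label{parts}
\end{equation}
On a closed spin manifold of any dimension, $w_4$ is the reduction of $\lambda$ and $w_6=sq^2w_4$. Wu's formulae then give, for mod 2 classes $v$ of the appropriate degrees,
\begin{equation}
\int sq^1v=\int sq^2v=0,\qquad\int sq^4v=\int w_4v,\qquad\int sq^4sq^2v=\int w_6v. \label{wu}
\end{equation}

We write $K_j=K(\Z,j)$ and $L=K(\Q/\Z,4)$, and we let $\Om_*$ be reduced spin bordism. Its Atiyah--Hirzebruch spectral sequence (AHSS) has $E^2_{i,j}=\widetilde\HH_i(\,\cdot\,;\Omega_j)$, where
\[
\Omega_0,\dots,\Omega_7=\Z,\ \Z_2,\ \Z_2,\ 0,\ \Z,\ 0,\ 0,\ 0 .
\]
The differential $d^2:E_{i,1}\to E_{i-2,2}$ is dual to $sq^2$. The differential $d^2:E_{i,0}\to E_{i-2,1}$ is reduction modulo 2 followed by the dual of $sq^2$ \cite{Tei}. We use the standard low-degree homology of Eilenberg--MacLane spaces.

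A product of spaces splits stably into smash products. Hence an additive bordism invariant of several cohomology classes, which vanishes whenever one of them is zero, is a homomorphism on $\Om_*$ of the smash product of their classifying spaces.

\subsection{The Kervaire form}

In low degrees the space $K_5$ has the following homology and mod 2 cohomology.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
degree&5&6&7&8&9&10\\ \hline
integral homology&$\Z$&0&$\Z_2$&0&$\Z_6$&0\\ \hline
mod 2 generator&$\iota$& &$sq^2\iota$&$sq^3\iota$&$sq^4\iota$&$sq^5\iota$\\ \hline
\end{tabular}
\end{center}
In total degree 10 the AHSS contains only $E_{9,1}=\Z_2$ and $E_{8,2}=\Z_2$. The second is killed by $d^2$, because $sq^2sq^3\iota=sq^5\iota\ne0$. So $\Om_{10}(K_5)$ has order at most 2.

We now use Brown's theorem \cite{Brown}, which applies because the Wu class $v_6$ vanishes on $BSpin$. It provides a homomorphism $\phi:\Om_{10}(K(\Z_2,5))\to\Z_4$ such that, on every $X$,
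\[
\phi(x+x')=\phi(x)+\phi(x')+2\int xx'.
\]
The example $S^5\times S^5$ shows that $\phi$ does not vanish on all integral classes. Therefore $\Om_{10}(K_5)=\Z_2$. We let $q(x)\in\Z_2$ be the reduced bordism class of $(X,x)$. Then $\phi=2q$ on integral classes, and so
\begin{equation}
q(x+x')=q(x)+q(x')+\int_Xxx'. \label{quad}
\end{equation}
The last term vanishes if $x$ is torsion. This justifies the definition (\ref{defP}).

It will be useful to remember that the group comes entirely from $E_{9,1}$. Let $Z$ be any space, and let $\xi\in\Om_{10}(Z)$ have zero image in $\HH_{10}(Z)$. Then $\xi$ is represented in the AHSS by a class $z\in\HH_9(Z;\Z_2)$ with $d^2z=0$, which we call a leading term of $\xi$. For any $x:Z\to K_5$, naturality of the AHSS gives
\begin{equation}
q(x_*\xi)=\langle sq^4x,z\rangle. \label{lead}
\end{equation}

\subsection{There is only one nonzero local charge}

The map $\beta:L\to K_5$ has fiber $K(\Q,4)$, so it is an isomorphism on homology modulo every prime. Rationally $L$ is a point and $K_5$ is a 5-sphere. The reduced homology of the cofiber $C$ of $\beta$ is therefore a single copy of $\Q$, in degree 5. It follows that
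\[
\Om_j(C)=\Omega_{j-5}\otimes\Q,\qquad\Om_j(K_3\wedge C)=\Omega_{j-8}\otimes\Q,\qquad\Om_j(\rp^\infty\wedge C)=0 .
\]
All three vanish for $j=10$ and $j=11$. Thus $\beta$ induces isomorphisms
\begin{equation}
\Om_{10}(Z\wedge L)\cong\Om_{10}(Z\wedge K_5)\qquad\text{for }Z=S^0,\ K_3,\ \rp^\infty. \label{LK}
\end{equation}

A local charge without flux is determined by the invariant $\int Ry$, which is a homomorphism from $\Om_{10}(L)=\Z_2$ to $\Q/\Z$. There is exactly one nonzero such homomorphism, and by (\ref{LK}) it is $q(\beta y)$. So the only local charges are $0$ and $P$. This is the first statement of Claim 1.

\subsection{Changing the spin structure}

Let $\sigma$ and $\sigma+\alpha$ be two spin structures on the oriented manifold $X$, and let $\xi\in\Om_{10}(X)$ be the difference of their fundamental bordism classes. Its image in homology is zero, so it has a leading term $z$.

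To find $z$, take an embedded loop $\gamma\subset X$ with a normal framing, and apply the Pontryagin--Thom map $X\to S^9$. The image of $\xi$ in $\Om_{10}(S^9)=\Omega_1$ is the difference of the two spin structures induced on $\gamma$, which is $\alpha(\gamma)$. By naturality it is also the intersection number of $z$ with $\gamma$. Hence $z$ is Poincar\'e dual to $\alpha$, and (\ref{lead}) yields
\begin{equation}
q_{\sigma+\alpha}(x)=q_\sigma(x)+\int_X\alpha\,sq^4x. \label{qspin}
\end{equation}
The Cartan formula gives $sq^4(\alpha x)=\alpha\,sq^4x+sq^1(\alpha^2sq^2x)$. By (\ref{wu}) the integral in (\ref{qspin}) therefore equals $\int w_4\alpha x$. Setting $x=\beta y$ and using (\ref{parts}) we obtain
\begin{equation}
P_{\sigma+\alpha}=P_\sigma+\beta(w_4\alpha)=P_\sigma+\lambda\cup\beta\alpha. \label{Pspin}
\end{equation}

The shift is not always zero. Let $t,t'$ generate $\HH^1(T^2)$ and let $e$ generate $\HH^4(\hp^2)$. On $T^2\times\hp^2$ we have
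\begin{equation}
\int t'\,sq^4(te)=\int t'te^2=1. \label{hp}
\end{equation}
So $\int\alpha\,sq^4x$ is a nonzero homomorphism on $\Om_{10}(\rp^\infty\wedge K_5)$. By (\ref{LK}) it is nonzero on some triple $(X,\alpha,\beta y)$, and on that manifold $P_{\sigma+\alpha}\ne P_\sigma$. This proves the last statement of Claim 2.

\section{Computing $P$}

We first evaluate the Kervaire form on the product of a 2-class and a 3-class. The cubic identity follows at once. The same formula then fixes the two coefficients in (\ref{mod2}).

\subsection{The Kervaire form of a product}

We will show that, for all $c\in\HH^2(X)$ and $H\in\HH^3(X)$,
\begin{equation}
q(cH)=\int_Xc\,H\,sq^2H. \label{prod}
\end{equation}
Both sides are bordism invariants that vanish if $c=0$ or $H=0$. They are therefore homomorphisms on
\[
\Om_{10}(\cp^\infty\wedge K_3)\cong\Om_8^{\,spin^c}(K_3).
\]
This is the usual isomorphism, which passes to a submanifold dual to $c$ \cite{StongBook}.

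The spin$^c$ bordism groups of a point in degrees 0 to 5 are $\Z,0,\Z,0,\Z^2,0$. The homology groups of $K_3$ in degrees 3 to 8 are $\Z,0,\Z_2,0,\Z_3,\Z_2$. The only term of total degree 8 in the spin$^c$ AHSS is thus $\HH_8(K_3)=\Z_2$, and the group has order at most 2. It suffices to show that neither side of (\ref{prod}) vanishes identically.

Consider the spin manifold $\cp^3\times S^1\times S^3$, with generators $c$, $t$ and $u$ of degrees 2, 1 and 3. Put $H_1=tc$ and $H_2=u$. By (\ref{quad}),
\[
q(cH_1+cH_2)-q(cH_1)-q(cH_2)=\int c^3tu=1 .
\]
The corresponding combination for the right side of (\ref{prod}) is
\[
\int c\,(H_1\,sq^2H_2+H_2\,sq^2H_1)=\int c^3tu=1 .
\]
So both homomorphisms are nonzero, and (\ref{prod}) follows.

\subsection{The cube of $H$}

A class of degree 9 is determined by its pairings with classes $s\in\HH^1(X;\Q/\Z)$. Put $c=\beta s$. Then $\beta(Hs)=\pm cH$, and signs play no role because the classes to be compared have order at most 2. From (\ref{defP}) and (\ref{prod}),
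\[
\int PHs=q(cH)=\int c\,H\,sq^2H .
\]
On the other hand $H^3=\beta(H\,sq^2H)$, so (\ref{parts}) gives
\[
\int H^3s=\int c\,H\,sq^2H .
\]
The two pairings agree for every $s$. This proves (\ref{cube}).

We will also need the mixed identity
\begin{equation}
H^2G_3+HG_3^2=0. \label{mixed}
\end{equation}
Its left side is $\beta\,sq^2(HG_3)$, whose pairing with $s$ is $\int c\,sq^2(HG_3)$. Since $\int sq^2(cHG_3)=0$, this equals $\int c^2HG_3$ modulo 2. The last integral is zero, because $c$ is an integral torsion class.

\subsection{$P$ modulo 2}

We now compute $q(\beta y)$ for $y\in\HH^4(X;\Z_2)$. It is a homomorphism on $\Om_{10}(K)$, where $K=K(\Z_2,4)$ has fundamental class $\iota$.

Suppose that $\xi\in\Om_{10}(K)$ has zero image in $\HH_{10}(K)$, and let $z$ be a leading term. We have the Adem relation $sq^2sq^3=sq^5+sq^4sq^1$, and $sq^5\iota=0$ for reasons of degree. Then (\ref{lead}) gives
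\[
q(\beta_*\xi)=\langle sq^4sq^1\iota,z\rangle=\langle sq^2sq^3\iota,z\rangle=\langle sq^3\iota,d^2z\rangle=0 .
\]
Thus $q(\beta y)$ depends only on the homology class $y_*[X]\in\HH_{10}(K)$.

The group $\HH^{10}(K;\Z_2)$ has the basis
\[
(sq^1\iota)^2,\qquad\iota\,sq^2\iota,\qquad sq^4sq^2\iota .
\]
The first class is $sq^1(\iota\,sq^1\iota)$. The operation $sq^1$ takes the other two to the independent classes $sq^1\iota\,sq^2\iota+\iota\,sq^3\iota$ and $sq^5sq^2\iota$. Since the $sq^1$-cohomology vanishes in degree 10, we get $\HH_{10}(K)=\Z_2^2$, detected by the last two classes. Every homomorphism from a subgroup of $\Z_2^2$ to $\Z_2$ extends to the whole group. Using (\ref{wu}), we conclude that there are universal constants $A,B\in\Z_2$ with
\begin{equation}
q(\beta y)=A\int y\,sq^2y+B\int w_6y. \label{AB}
\end{equation}

To find $A$ take $X=\rp^3\times\rp^7$, with mod 2 generators $a$ and $b$ of degree 1. This manifold is parallelizable, so $w_6=0$. The class $h=\beta(ab)$ reduces to $a^2b+ab^2$, and $sq^2h=ab^4$. Let $y=ab^3$. Then $\beta y=ch$ with $c=\beta b$, and so
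\[
q(\beta y)=\int b^2(a^2b+ab^2)\,ab^4=1,\qquad\int y\,sq^2y=\int ab^3(a^2b^4+ab^5)=1 .
\]
Hence $A=1$.

To find $B$ take a closed spin 8-manifold $N$ with a class $v\in\HH^2(N;\Z_2)$ such that $\int v^4=1$. One is constructed in the appendix. We have
\[
sq^1(v\,sq^2sq^1v)=sq^1v\,sq^2sq^1v+v(sq^1v)^2,\qquad sq^2(v^3)=v^4+v(sq^1v)^2 .
\]
Let $X=S^2\times N$ and $y=uv$, where $u$ generates $\HH^2(S^2)$. By (\ref{prod}), (\ref{wu}) and these two identities,
\[
q(\beta y)=\int_Nsq^1v\,sq^2sq^1v=\int_Nv^4=1 .
\]
Here $y\,sq^2y=0$, because $u^2=0$. Hence $B=1$, and (\ref{mod2}) is proved. We did not use the Landweber--Stong relation, so it provides a check that $A=B$.

Finally, two classes of order at most 2 with the same reduction differ by $2r$, where $4r=0$. If $\HH^6(X)$ has no element of order 4 then $2r=0$. This completes the proof of Claim 2.

\section{Duality with M-theory}

We now specialize to the product of a sphere with an internal manifold. When the sphere is a circle there is an M-theory dual with which to compare.

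\subsection{Products with a sphere}

Let $X=S^{10-k}\times M$ with $k\le9$, and let $u$ be the top class of the sphere. If the sphere is a circle, then $P$ does not depend on its spin structure, by (\ref{Pspin}) and $\beta u=0$. In every case we may therefore assume that $X$ is the spin boundary of $D^{11-k}\times M$.

It follows that $q(\beta y)=0$ when $y$ is pulled back from $M$. So the component of $P$ proportional to $u$ vanishes, and $P$ is pulled back from the class $P_M\in\HH^6(M)$ given by
\begin{equation}
\int_MP_M\,z=q(u\,\beta z),\qquad z\in\HH^{k-6}(M;\Q/\Z). \label{PM}
\end{equation}
If $z$ is a mod 2 class and $y=uz$, then $y\,sq^2y=0$. Thus (\ref{mod2}) becomes
\begin{equation}
P_M\equiv w_6(M)\pmod 2. \label{w6}
\end{equation}

\subsection{The $E_8$ index}

Type IIB on $S^1\times W$ is dual to M-theory on $T^2\times W$, with periodic spin structure on the torus. For $e\in\HH^4(W)$, let $f(e)$ be the mod 2 index of the Dirac operator on $S^1\times W$, with periodic circle, coupled to the adjoint $E_8$ bundle of class $e$. A $C$-field of class $e$ pulled back from $W$ has the phase $(-1)^{f(e)}$ \cite{DMW}. The gravitational term in Eq.~(9.27) of \cite{DFM} comes from the sum of this phase over torsion classes. It is the class $P_{E_8}\in\HH^6(W)$ with
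\[
\int_WP_{E_8}\,z=f(\beta z),\qquad z\in\HH^3(W;\Q/\Z).
\]
In view of (\ref{PM}), the equality $P_{E_8}=P_W$ will follow from
\begin{equation}
f(e)=q(ue)\qquad\text{for all }e\in\HH^4(W). \label{fq}
\end{equation}

Both sides are bordism invariants of $(W,e)$. Both vanish for $e=0$, the left side because the rank 248 is even. They are thus homomorphisms on $\Om_9(K_4)$, which is $\Z_2$ \cite{Stong}. It suffices to find one example in which both are nonzero.

Take $W=S^1\times\hp^2$ with periodic circle, and let $e$ generate $\HH^4(\hp^2)$. Then $f(e)$ is the reduction modulo 2 of the ordinary index on $\hp^2$. The adjoint bundle has Chern character $248+60e+6e^2$, so this index is
\[
248\,\hat A(\hp^2)+\int_{\hp^2}(6e^2-5e\lambda).
\]
It is odd, since $\lambda=\pm e$. On the other side, $q(ue)$ vanishes if the circle in $W$ has the bounding spin structure, because $ue$ then extends over a spin 11-manifold. For the periodic structure $q(ue)=1$, by (\ref{qspin}) and (\ref{hp}). This proves (\ref{fq}).

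The manifold $N$ of the appendix has $w_6\ne0$. By (\ref{w6}), $P_{E_8}\ne0$ for $W=S^1\times N$. This completes the proof of Claim 1.

\section{The D3-brane Insertion}

We now turn on the fluxes. We will use the following standard fact about surgery below the middle dimension \cite{Kreck}. Let $\mathcal B\to BO$ be a fibration, with $\mathcal B$ connected and of finite type. Then a closed $\mathcal B$-manifold of dimension at least $2j$ is $\mathcal B$-bordant to one whose map to $\mathcal B$ is an isomorphism on $\pi_i$ for all $i<j$.

\subsection{The insertion can always be made anomaly free}

Combining (\ref{cube}) and (\ref{mixed}) we find
\begin{equation}
HQ=(H^3+HP)+(H^2G_3+HG_3^2)=0, \label{HQ}
\end{equation}
and in the same way $G_3Q=0$. These equations say that the anomalies of the D3-brane vanish after they are pushed forward to $X$. We must show that they can be made to vanish on the worldvolume itself.

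We may assume that $X$ is connected. By Thom's theorem \cite{Thom}, the dual of $Q$ is $i_*[\Sigma]$ for a map $i:\Sigma\to X$ from a closed oriented 4-manifold. After surgery with $\mathcal B=X\times BSO$ and $j=2$, the manifold $\Sigma$ is connected and $i$ is an isomorphism on $\pi_1$. Since $10>2\cdot4$, a small deformation makes $i$ an embedding.

Now $i_*:\HH_1(\Sigma)\to\HH_1(X)$ is an isomorphism. It takes the Poincar\'e dual of $H|_\Sigma$ to the Poincar\'e dual of $HQ$, which is zero by (\ref{HQ}). Therefore $H|_\Sigma=0$, and likewise $G_3|_\Sigma=0$. This is the second statement of Claim 3.

\subsection{Projective spaces and lens spaces}

Let $X=S^3/\Z_m\times S^7/\Z_n$ and $g=\gcd(m,n)$. Let $u$ be the top class of the first factor and let $c$ generate $\HH^2$ of the second. As recalled in the appendix,
\[
\HH^3(X)=\Z\,u\oplus\Z_g\,h,\qquad\HH^5(X)=\Z_n\,cu\oplus\Z_g\,ch ,
\]
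and $h$ restricts to zero on the second factor. By (\ref{defP}) and (\ref{parts}), the equation $P=h^2$ is equivalent to
\[
q(x)=\int x\,sq^2h\qquad\text{for all }x\in\HH^5(X).
\]
Both sides are linear, as $\HH^5(X)$ is finite. For $x=ch$ the equation is (\ref{prod}). For $x=cu$ the left side vanishes by (\ref{prod}), and the right side vanishes because $h$ is trivial on the second factor.

Thus $P=h^2$, and $P\neq0$ exactly when $\int c\,h\,sq^2h\ne0$. By (\ref{lens}) this happens exactly when $g$ is even and $mn/g^2$ is odd.

We can now list the backgrounds without D3-branes. Since $u^2=uh=0$, the fluxes $H=ru+\epsilon h$ and $G_3=r'u+\epsilon'h$ give
\begin{equation}
Q=(1+\epsilon)(1+\epsilon')\,h^2. \label{Qlens}
\end{equation}
This proves Claim 4.

On $\rp^3\times\rp^7$ we have found $P=a^2b^4$. This is the value which, as noted in \cite{BEJMS}, would rescue the twisted compactification. With $H=h$ no brane is needed, in agreement with the T-duality to $S^3\times S^7$ without flux that was found there. Moreover $Q$ then reduces to $(Sq^3+H)G_3$, the first differential of twisted K-theory. With no flux a D3-brane must wrap the class of $\rp^1\times\rp^3$.

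\subsection{No other formula works}

Let $R(H,G_3)$ be any local charge. We first show that
\begin{equation}
R=\nu\,HG_3+\epsilon_1H^2+\epsilon_2G_3^2+\epsilon_0P \label{general}
\end{equation}
for constants $\nu\in\Z$ and $\epsilon_i\in\Z_2$. By Sec.~2.3, $R(0,0)=\epsilon_0P$.

The charge $R(H,0)-R(0,0)$ is determined by a homomorphism on $\Om_{10}(K_3\wedge L)$, which by (\ref{LK}) is $\Om_{10}(K_3\wedge K_5)$. In total degree 10 the AHSS of the latter contains only $E_{10,0}=\Z_2^2$ and $E_{8,2}=\Z_2$. We have $sq^2(\iota_3\iota_5)\ne0$, and reduction modulo 2 is an isomorphism on $\HH_{10}$. So $d^2$ kills $E_{8,2}$ and is nonzero on $E_{10,0}$, and the group has order at most 2. Since $H^2$ is a nonzero local charge, $R(H,0)-R(0,0)=\epsilon_1H^2$. The same argument gives the term $\epsilon_2G_3^2$.

The remainder vanishes if either flux vanishes. It is determined by a homomorphism on $\Om_{10}(K_3\wedge K_3\wedge L)$. This space is 9-connected, so the group is $\Q/\Z$, detected by $\int HG_3y$. Every element is realized on $S^3\times S^3\times S^4$, with $H$ and $G_3$ the two generators. On that manifold the remainder is an integer multiple $\nu HG_3$, and hence it is $\nu HG_3$ on every manifold. This proves (\ref{general}).

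Suppose now that $R$ has real image $HG_3$, so that $\nu=1$. Suppose also that $R$ is always dual to a worldvolume satisfying (\ref{FW}). Then $HR=G_3R=0$. We test this on $\rp^3\times\rp^7$, where $P=h^2$ and $h^3=a^3b^6\ne0$. The choices $(H,G_3)=(h,0)$, $(0,h)$ and $(h,h)$ give respectively
\[
\epsilon_0+\epsilon_1=0,\qquad\epsilon_0+\epsilon_2=0,\qquad1+\epsilon_0+\epsilon_1+\epsilon_2=0 .
\]
The only solution is $\epsilon_0=\epsilon_1=\epsilon_2=1$. Thus $R=Q$, which completes the proof of Claim 3.

\section{When Can Flux Cancel $P$?}

We return to $X=S^{10-k}\times M$. The first statement of Claim 5 was proved in Sec.~4.1, and we now take the three ranges of $k$ in turn.

\subsection{Seven or fewer internal dimensions}

If $k\le6$ then $\HH^6(M)$ has no torsion, so $P_M=0$. If $k=7$ then $u$ has degree 3 and $\beta z$ has degree 2. By (\ref{PM}) and (\ref{prod}),
\[
\int_MP_Mz=\int_X\beta z\cup u\,sq^2u=0 .
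\]
This proves Claim 5(a). It covers the other spin example of \cite{BEJMS}, $\rp^3\times\rp^3\times S^4$.

\subsection{Eight dimensions: a supersymmetric example}

For $k=8$ the class $u$ has degree 2, and the same two equations give
\begin{equation}
\int_MP_Mz=\int_M\beta z\cup sq^2\beta z,\qquad z\in\HH^2(M;\Q/\Z). \label{eight}
\end{equation}
This determines $P_M$ whatever the orders of the torsion classes. The invariant on the right is the one that also appears in the orientation problem for moduli spaces on spin 8-manifolds \cite{JU}.

Let $T$ be the torsion subgroup of $\HH^3(M)$. On the vector space $T/2T$ consider the bilinear form
\[
(h,h')=\int_Mh\,sq^2h'.
\]
It is symmetric, because $\int sq^2(hh')=0$. The diagonal $h\mapsto(h,h)$ of a symmetric form over $\Z_2$ is linear and vanishes on the radical. It therefore equals $h\mapsto(h,H)$ for some $H\in T$. (The same piece of linear algebra is used in \cite{CG}.) By (\ref{eight}) and (\ref{parts}),
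\[
\int_MP_Mz=\int_M\beta z\cup sq^2H=\int_MH^2z .
\]
So $P_M=H^2$, and the flux $(H,0)$ gives $Q=0$.

Such a flux is sometimes needed. Let $N$ be the quotient of the Fermat sextic fourfold by complex conjugation. We show in the appendix that $N$ is Ricci flat, has a parallel spinor, and has $w_6\neq0$. By (\ref{w6}), $P_N\ne0$. This proves Claim 5(b).

We also show there that $\HH^3(N)$ has order at most 2. As $P_N$ is a nonzero square, it follows that $\HH^3(N)=\Z_2\,h$ and $P_N=h^2$. The fluxes $H=\epsilon h$ and $G_3=\epsilon'h$ again give (\ref{Qlens}).

Thus $\mathbb R^{1,1}\times N$ without flux solves the supergravity equations and preserves supersymmetry, but it has a D3 tadpole. Each of the three nonzero pairs $(H,G_3)$ cancels the tadpole. These pairs are realized by flat fields, which do not affect the local equations. They are permuted transitively by $SL(2,\Z)$, so the tadpole cannot be canceled by a duality invariant flux.

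\subsection{Nine dimensions: an unavoidable D3-brane}

Start with $S^1\times N$ and the mod 2 class $z=tv$ of degree 3, where $t$ generates $\HH^1(S^1)$ and $v$ is the class of the appendix. Then $\int w_6z=1$, and this number is a bordism invariant.

Apply surgery with $\mathcal B=K(\Z_2,3)\times BSpin$ and $j=4$. We obtain a closed spin 9-manifold $W$ with
\[
\pi_1(W)=\pi_2(W)=0,\qquad\pi_3(W)=\Z_2,\qquad w_6(W)\ne0 .
\]
By the Hurewicz and universal coefficient theorems, $\HH^2(W)=\HH^3(W)=0$. So $S^1\times W$ supports no 3-form flux at all, and $Q=P$. By (\ref{w6}) this is nonzero for every spin structure. This proves Claim 5(c).

\section{Open Questions}

We have treated only the D3 tadpole and the Freed--Witten anomalies of the brane that cancels it. There are also tadpoles for D-strings and fundamental strings, which lie in $\HH^8(X)$ and involve the 5-form. Their torsion corrections were asked for in \cite{BEJMS}, and we have not found them. Since $HQ$ and $G_3Q$ vanish identically, one may expect the corrections to be secondary classes associated with these two identities.

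We have assumed throughout that $X$ is spin and that the duality bundle is trivial. This leaves out the remaining example of \cite{BEJMS}, $\rp^3\times\rp^5\times S^2$, which is not spin. It would be useful to have a version of (\ref{mod2}) for general duality bundles.

Finally, we have not proved that $Q$ agrees with the class that Yonekura \cite{Yon} defines from the anomaly of a probe brane. He finds that the 5-form flux on $S^1\times\hp^2$ is shifted by one half for the periodic spin structure and not for the antiperiodic one. This matches the values of $q(ue)$ in Sec.~4.2. If his class is local in our sense when the duality bundle is trivial, then (\ref{general}) reduces the comparison to three coefficients in $\Z_2$.

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\paragraph{Lens spaces.}
Lens spaces of dimensions 3 and 7 are spin. Let $d$ and $c$ be integral cocycles that generate $\HH^2(S^3/\Z_m)=\Z_m$ and $\HH^2(S^7/\Z_n)=\Z_n$. The powers $c^2$ and $c^3$ generate the groups $\Z_n$ in degrees 4 and 6. Choose integral cochains $a$ and $b$ with $\delta a=md$ and $\delta b=nc$, and put $g=\gcd(m,n)$. In the K\"unneth formula for the product, the Tor terms in degrees 3 and 5 are both $\Z_g$. They are generated by
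\[
h=\frac mg\,d\cup b-\frac ng\,a\cup c
\]
and by $ch$. The other terms in these degrees are generated by $u$ and $cu$, where $u$ is the top class of $S^3/\Z_m$. Since $\HH^3(S^7/\Z_n)=0$, the class $h$ is trivial on the second factor, and so $uh=0$.

If $g$ is odd then $h$ vanishes modulo 2. If $g$ is even then $a$ and $b$ reduce to the mod 2 generators of degree 1, and $a\cup d\cup b\cup c^3$ is the top class. We have $sq^2(d\cup b)=0$, $sq^2(a\cup c)=a\cup c^2$ and $c^4=0$. Therefore, modulo 2,
\begin{equation}
\int c\,h\,sq^2h=\begin{cases}mn/g^2&\text{if $g$ is even,}\\0&\text{if $g$ is odd.}\end{cases} \label{lens}
\end{equation}

\paragraph{The quotient of the sextic.}
Let $Y\subset\cp^5$ be the Calabi--Yau fourfold $z_1^6+\dots+z_6^6=0$. It has no real points, so complex conjugation $\tau$ acts freely. Put $N=Y/\tau$.

The Ricci-flat K\"ahler metric in the hyperplane class is unique, and hence invariant under $\tau$. Its K\"ahler form obeys $\tau^*\omega=-\omega$. The phase of the holomorphic 4-form $\theta$ can be chosen so that $\tau^*\theta=\bar\theta$. The Cayley form $\frac12\omega^2+\mathrm{Re}\,\theta$ then descends to a torsion-free $Spin(7)$-structure on $N$; this is the standard construction of \cite{Joyce}. In particular $N$ is spin and Ricci flat, and it has a parallel spinor.

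Complex conjugation lifts to an involution of $\mathcal O(1)$, which therefore descends to a real 2-plane bundle on $N$. Its Euler class $\chi$ has twisted integer coefficients and pulls back to the hyperplane class. The class $\chi^4$ is untwisted, and $\int_N\chi^4=6/2=3$. Let $v\in\HH^2(N;\Z_2)$ be the reduction of $\chi$. By (\ref{wu}),
\begin{equation}
\int_Nw_6v=\int_Nsq^4sq^2v=\int_Nv^4=1 .
\end{equation}

By the Lefschetz theorem $\HH^1(Y)=\HH^3(Y)=0$ and $\HH^2(Y)=\Z$, on which $\tau$ acts by $-1$. In the Cartan--Leray spectral sequence of the covering, the only nonzero term of total degree 3 is $\HH^1(\Z_2;\HH^2(Y))=\Z_2$. So $\HH^3(N)$ has order at most 2.

\end{document}
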